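\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand*\supp{\operatorname{supp}}
\newcommand*\stab{\operatorname{Stab}}
\newcommand*\diam{\operatorname{diam}}
\newcommand*\gate{\mathfrak{g}}
\newcommand*\nest{\sqsubseteq}
\newcommand*\mf[1]{\mathfrak{#1}}
\newcommand*\mc[1]{\mathcal{#1}}
\newcommand*\s{\mathfrak{S}}
\newcommand*\PP{\mathbf{P}}

\title[Rectangles and the hierarchically hyperbolic boundary]{Rectangles, relative hyperbolicity,\\ and the hierarchically hyperbolic boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abbott, Behrstock, and Russell that detects relative hyperbolicity of a hierarchically hyperbolic group in the simplicial structure of its boundary. The proof never changes the given hierarchically hyperbolic structure. Instead, one elementary lemma about coarse rectangles shows that the coned-off Cayley graph is both hyperbolic and fine.
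\end{abstract}

\maketitle

\section{Introduction}

In a relatively hyperbolic group, every product of two unbounded geodesic spaces is confined to a neighborhood of a peripheral coset. For several classes of non-positively curved groups, products leave a visible trace at infinity, and relative hyperbolicity can be read off from that trace. Hruska and Kleiner showed this for CAT(0) spaces with isolated flats \cite{HK}, and Behrstock and Hagen for cubulated groups \cite{BH}.

This paper concerns the corresponding result for the \emph{hierarchically hyperbolic groups} of Behrstock, Hagen, and Sisto \cite{BHS}. Such a group $G$ projects onto a family of hyperbolic spaces $\mc CW$, indexed by a set $\s$ of \emph{domains}. The boundary of Durham, Hagen, and Sisto \cite{DHS} assembles the Gromov boundaries $\partial\mc CW$ into a simplicial complex $\partial_\Delta(G,\s)$, whose simplices record orthogonality of domains. We give a new proof of the following theorem.

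\begin{thm}[Abbott--Behrstock--Russell {\cite[Theorems 1.1, 4.1, and 4.3]{ABR}}]\label{thm:main}
Let $(G,\s)$ be an infinite hierarchically hyperbolic group or, more generally, an infinite $G$--HHS. Let $H_1,\dots,H_k$ be infinite index subgroups, with limit sets $\Lambda_1,\dots,\Lambda_k$. Then $G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$ if and only if each $H_i$ is hierarchically quasiconvex and
\begin{enumerate}
\item\label{main:sub} each $\Lambda_i$ is a subcomplex of $\partial_\Delta(G,\s)$;
\item\label{main:disj} $g\Lambda_i\cap h\Lambda_j=\emptyset$ unless $i=j$ and $g^{-1}h\in H_i$;
\item\label{main:iso} the points lying in no translate $g\Lambda_i$ form a non-empty set of isolated vertices.
\end{enumerate}
\end{thm}

Condition \eqref{main:disj} is stated as in \cite[Theorems 4.1 and 4.3]{ABR}. The shorter phrase ``disjoint or equal'' in the introduction of that paper has to be read in this sense, as the subgroup $\langle a^2\rangle$ of the free group $\langle a,b\rangle$ shows.

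The proof in \cite{ABR}, which is the only one we know of, changes the hierarchically hyperbolic structure twice. First the structure is maximized \cite{ABD}, which preserves the boundary by the main theorem of \cite{ABRmax}. Next the $H_i$ are shown to be hyperbolically embedded, using bounded packing \cite{HHP} and the characterizations of strongly quasiconvex and hyperbolically embedded subgroups in \cite{RST}. Their cosets are then added as new domains, and the axioms are verified again with the help of \cite{Spr}. Finally, Russell's isolated orthogonality criterion \cite{Rus} is applied to the new structure.

We use none of these steps. They are replaced by a direct proof of the following criterion, in which $\PP_U$ denotes the standard product region of a domain $U$ and $\mc P=\bigsqcup_i G/H_i$ is the family of left cosets.

\begin{defn}\label{defn:isolate}
A collection of subgroups $\{H_1,\dots,H_k\}$ \emph{isolates products} if
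\begin{itemize}
\item[(I1)] each $H_i$ is hierarchically quasiconvex;
\item[(I2)] $\mc N_r(P)\cap\mc N_r(Q)$ is finite for all $r\ge0$ and all distinct $P,Q\in\mc P$;
\item[(I3)] whenever $U\perp V$ are unbounded domains, $\PP_U$ lies in a finite neighborhood of some $P\in\mc P$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:criterion}
A $G$--HHS $(G,\s)$ is hyperbolic relative to $\{H_1,\dots,H_k\}$ if and only if this collection isolates products.
\end{thm}

The idea is that the two directions of a large coarse rectangle in $G$ are seen in orthogonal domains, so (I3) places its corners near a single coset. Rectangles built from medians then show that the coned-off Cayley graph is hyperbolic, and rectangles built from gates show that it is fine. These two properties are Bowditch's definition of relative hyperbolicity. Two further lemmas translate Definition~\ref{defn:isolate} into conditions on the boundary.

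The model for this argument is Genevois's work on CAT(0) cube complexes \cite{Gen}. He proves that a cone-off over convex subcomplexes is hyperbolic when it collapses all thick flat rectangles, and he obtains fineness from a bound on the number of hyperplanes crossing two of the subcomplexes. We carry out that strategy with domains in place of hyperplanes. The link between bounded projections and relative hyperbolicity is studied in \cite{Sis}, and the product spanned by the gates of two hierarchically quasiconvex sets appears in \cite[Lemma 1.20]{BHSflats}. We do not revisit the results of \cite{ABR} on thickness, the Bowditch boundary, or hyperbolically embedded subgroups.

\subsection{Organization of the paper}
Section~\ref{sec:background} states the standard facts that we use. Section~\ref{sec:rectangles} introduces rectangles and proves Theorem~\ref{thm:criterion}, with no reference to the boundary. Section~\ref{sec:boundary} deduces Theorem~\ref{thm:main}.

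\section{Background on hierarchical and relative hyperbolicity}\label{sec:background}

\subsection{Coarse geometry}
Throughout, $G$ is a finitely generated group with Cayley graph $\Gamma$ and word metric $d_G$. Closed neighborhoods are written $\mc N_r(\cdot)$, and a \emph{finite neighborhood} is one of finite radius. Hyperbolic spaces are geodesic but need not be proper.

In a $\delta$--hyperbolic space, $c(x,y,z)$ denotes a \emph{center} of $x,y,z$, that is, a point uniformly close to all three sides of a geodesic triangle on these points. We write $\mf p_A$ for coarse closest point projection to a quasiconvex set $A$. Both maps are coarsely well defined and coarsely Lipschitz. Every boundary point $\xi$ is the endpoint of a $(1,20\delta)$--quasi-geodesic ray \cite{KB}, which we simply call a \emph{ray}. If $\xi$ is a limit point of a quasiconvex set $A$, then any ray to $\xi$ lies in a finite neighborhood of $A$.

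In the next lemma, ``close'' and $\approx$ refer to bounds depending only on $\delta$ and the constants in the hypotheses.

\begin{lem}\label{lem:hyp}
The following hold in a $\delta$--hyperbolic space.
\begin{enumerate}
\item\label{hyp:proj} Let $A,B$ be quasiconvex, let $a,b\in\mf p_A(B)$, and put $a'=\mf p_B(a)$ and $b'=\mf p_B(b)$. Then either $a\approx b$ and $a'\approx b'$, or $a\approx a'$ and $b\approx b'$.
\item\label{hyp:center} Let $w$ be close to $[x,y]$, and put $u=c(x,z,w)$, $v=c(z,y,w)$, and $m=c(x,y,z)$. Then either $w\approx u$ and $v\approx m$, or $w\approx v$ and $u\approx m$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{hyp:proj} If $a\approx b$, then $a'\approx b'$. If $a$ and $b$ are far apart, then a geodesic between points of $B$ that project to them passes close to both. So $a$ and $b$ are close to $B$, and hence to $a'$ and $b'$.

\eqref{hyp:center} By symmetry, assume that $w$ is close to $[x,m]$. Then $w$ is close to $[x,z]$, so $w\approx u$. Also $m$ is close to each of $[w,y]$, $[w,z]$, and $[y,z]$, so $v\approx m$.
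\end{proof}

\subsection{Hierarchical hyperbolicity}
We refer to \cite{BHS} for the axioms of a hierarchically hyperbolic group. A \emph{$G$--HHS} \cite[Definition 2.4]{ABR} is defined in the same way, except that finitely many orbits are required only of the unbounded domains, and the remaining domains are required to be uniformly bounded. Fix a $G$--HHS $(G,\s)$. We list everything that we need from this structure.

The set $\s$ has a partial order $\nest$ with no infinite chains and a symmetric relation $\perp$. Orthogonal domains are $\nest$--incomparable, and $V\nest W\perp U$ implies $V\perp U$. Each $W\in\s$ has a projection $\pi_W\colon G\to\mc CW$. There is a relative projection $\rho^U_W\in\mc CW$, which is \emph{defined} exactly when neither $W\nest U$ nor $W\perp U$. In particular, if $U\ne V$ and neither $\rho^U_V$ nor $\rho^V_U$ is defined, then $U\perp V$.

The $\pi_W(x)$ and $\rho^U_W$ are usually uniformly bounded sets, and we replace each by one of its points. We call $\pi_W(x)$ the \emph{$W$--coordinate} of $x$ and write $d_W(x,y)$ for the distance from $\pi_W(x)$ to $\pi_W(y)$. Fix a sufficiently large constant $E\geq 1$, and define the \emph{standard product region}
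\[
\PP_U=\{x\in G : \pi_W(x)\text{ is within $E$ of $\rho^U_W$ whenever $\rho^U_W$ is defined}\}.
\]
The first five properties come directly from the axioms.

\begin{itemize}
\item[(H1)] \textbf{(Projections.)} Each $\mc CW$ is $E$--hyperbolic, and $\pi_W$ is $E$--Lipschitz with $E$--dense image. Either $\diam\mc CW\le E$, or $\diam\mc CW=\infty$ and $W$ is called \emph{unbounded}.
\item[(H2)] \textbf{(Equivariance.)} $G$ acts on $\s$, preserving the relations, with finitely many orbits of unbounded domains. It acts on $\bigsqcup_W\mc CW$ by isometries $g\colon\mc CW\to\mc CgW$, which take $\pi_W(x)$ within $E$ of $\pi_{gW}(gx)$ and $\rho^U_W$ within $E$ of $\rho^{gU}_{gW}$.
\item[(H3)] \textbf{(Uniqueness.)} There is a non-decreasing function $\theta$ such that $d_G(x,y)\le\theta(r)$ whenever $d_W(x,y)\le r$ for all $W$.
\item[(H4)] \textbf{(Large projections.)} If $d_U(x,y)>E$ and $\rho^U_W$ is defined, then $\rho^U_W$ is within $E$ of every geodesic from $\pi_W(x)$ to $\pi_W(y)$.
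\item[(H5)] \textbf{(Partial realization.)} If $U\perp V$, then $\pi_U(\PP_U\cap\PP_V)$ is $E$--dense in $\mc CU$.
\end{itemize}

When $U$ is properly nested in $W$, (H4) is the bounded geodesic image axiom. When $U$ and $W$ are transverse, one of $\pi_U(x),\pi_U(y)$ is far from $\rho^W_U$, so the consistency axiom puts $\rho^U_W$ near an endpoint of the geodesic. The next three properties are basic consequences of the distance formula and the realization theorem.

\begin{itemize}
\item[(H6)] \textbf{(Finiteness} \cite[Theorem 4.5]{BHS}\textbf{.)} For all $x,y\in G$, only finitely many $W$ have $d_W(x,y)>E$.
\item[(H7)] \textbf{(Products} \cite[Construction 5.10]{BHS}\textbf{.)} For $U\in\s$ and $x,y\in G$, there is a point $\phi_U(x,y)\in\PP_U$ whose $W$--coordinate is within $E$ of $\pi_W(x)$ if $W\nest U$, and within $E$ of $\pi_W(y)$ if $W\perp U$. If $U\perp V$ are unbounded, then $\PP_U$ is quasi-isometric to a product of two unbounded geodesic spaces.
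\item[(H8)] \textbf{(Medians} \cite[Section 7]{BHS}\textbf{.)} There is a symmetric map $\mu\colon G^3\to G$ such that, for every $W$, the $W$--coordinate of $\mu(x,y,z)$ is within $E$ of all three sides of a geodesic triangle on $\pi_W(x),\pi_W(y),\pi_W(z)$.
\end{itemize}

By (H1) and (H7),
\begin{equation}\label{eq:dense}
\pi_W(\PP_U)\text{ is $2E$--dense in }\mc CW\text{ whenever }W\nest U\text{ or }W\perp U.
\end{equation}
Also, $g\PP_U$ and $\PP_{gU}$ are at uniformly bounded Hausdorff distance. Indeed, if $x\in\PP_U$, then $gx$ is uniformly close to $\phi_{gU}(gx,gx)$ by (H2) and (H3), and the same argument applies to $g^{-1}$.

\subsection{Hierarchical quasiconvexity}
Given a function $\kappa$, a non-empty set $Y\subseteq G$ is \emph{$\kappa$--hierarchically quasiconvex} if every $\pi_W(Y)$ is $\kappa(0)$--quasiconvex, and $d_G(x,Y)\le\kappa(r)$ whenever $\pi_W(x)$ is within $r$ of $\pi_W(Y)$ for all $W$. For such a set, (H4) gives
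\begin{equation}\label{eq:rho}
\diam\pi_U(Y)>E\ \Longrightarrow\ \rho^U_W\in\mc N_{E+\kappa(0)}(\pi_W(Y))\text{ whenever $\rho^U_W$ is defined.}
\end{equation}
There is a \emph{gate map} $\gate_Y\colon G\to Y$ \cite[Lemma 5.5]{BHS}. For a constant $L$ depending only on $\kappa$ and $(G,\s)$, it is $L$--Lipschitz, it moves points of $Y$ by at most $L$, and $\pi_W(\gate_Y(x))$ is within $L$ of $\mf p_{\pi_W(Y)}(\pi_W(x))$ for all $x$ and $W$.

If quasi-geodesics with endpoints on $Y$ stay in a neighborhood of $Y$ whose radius depends only on their constants, then $Y$ is hierarchically quasiconvex. In fact, it is enough to check this for hierarchy paths \cite[Proposition 5.7]{RST}.

\subsection{The boundary}
The complex $\partial_\Delta(G,\s)$ has vertex set $\bigsqcup_W\partial\mc CW$, and vertices span a simplex when their domains are pairwise orthogonal. A point is thus a finite convex combination $p=\sum_{U\in\supp(p)}a_Up_U$, where $\supp(p)$ is a set of pairwise orthogonal domains, $p_U\in\partial\mc CU$, and $a_U>0$. The group acts simplicially through (H2).

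We need three properties of the topology that Durham, Hagen, and Sisto put on the union of $G$ and this boundary. The first two are immediate from the description of the basic neighborhoods of $p$ in \cite[Definitions 2.10 and 2.11]{DHS}. The third is compactness \cite[Theorem 3.4]{DHS}.

\begin{itemize}
\item[(B1)] If $x_n\in G$ and $x_n\to p$, then $\pi_U(x_n)\to p_U$ for all $U\in\supp(p)$.
\item[(B2)] Suppose that $\pi_U(x_n)\to p_U$ and $d_U(1,x_n)=a_Un+O(1)$ for all $U\in\supp(p)$. Suppose also that $d_T(1,x_n)$ is bounded, independently of $n$ and $T$, for $T$ orthogonal to all of $\supp(p)$. Then $x_n\to p$.
\item[(B3)] Every infinite subset of $G$ contains a sequence that converges to a boundary point.
\end{itemize}

The \emph{limit set} $\Lambda(Y)$ of $Y\subseteq G$ consists of the boundary points that are limits of sequences in $Y$.

\subsection{Relative hyperbolicity}
Let $H_1,\dots,H_k$ be subgroups of $G$, and let $\mc P=\bigsqcup_iG/H_i$. Cosets with different indices $i$ count as distinct. The \emph{coned-off Cayley graph} $\widehat\Gamma$ is obtained from $\Gamma$ by adding, for each $P\in\mc P$, a vertex $v_P$ joined to every element of $P$. A graph is \emph{fine} if, for each $n$, each edge lies in only finitely many embedded cycles of length $n$.

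The group $G$ is \emph{hyperbolic relative to $\{H_1,\dots,H_k\}$} if $\widehat\Gamma$ is hyperbolic and fine \cite{Bow}. See \cite{Hru,DS} for the equivalence with the other usual definitions, including the one by cusped spaces. Finite subgroups may be added to or removed from the collection freely.

\begin{thm}\label{thm:RH}
Suppose that $G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$.
\begin{enumerate}
\item\label{RH:morse} A quasi-geodesic with endpoints on $P\in\mc P$ stays in a neighborhood of $P$ whose radius depends only on its constants \cite[Lemma 4.15]{DS}.
\item\label{RH:int} For distinct $P,Q\in\mc P$ and any $r$, the set $\mc N_r(P)\cap\mc N_r(Q)$ is bounded \cite[Theorem 4.1]{DS}.
\item\label{RH:prod} A subset of $G$ that is quasi-isometric to a product of two unbounded geodesic spaces lies in a finite neighborhood of some $P\in\mc P$ \cite[Corollary 5.8]{DS}.
\item\label{RH:osin} If $G$ is infinite and the $H_i$ are proper, then $G$ is also hyperbolic relative to $\{H_0,H_1,\dots,H_k\}$ for some infinite virtually cyclic subgroup $H_0$ \cite[Corollaries 1.7 and 4.5]{Osin}.
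\end{enumerate}
\end{thm}

We will check hyperbolicity with the guessing geodesics criterion of Masur--Schleimer and Bowditch.

\begin{prop}[{\cite{MS}, \cite[Proposition 3.1]{BowGuess}}]\label{prop:guess}
Let $X$ be a connected graph and $h\ge0$. Suppose that each pair of vertices $x,y$ is assigned a connected subgraph $\mc L(x,y)$ containing $x$ and $y$, so that
\begin{enumerate}
\item $\mc L(x,y)$ has diameter at most $h$ in $X$ whenever $d_X(x,y)\le1$; and
\item $\mc L(x,y)\subseteq\mc N_h\bigl(\mc L(x,z)\cup\mc L(z,y)\bigr)$ for all $x,y,z$.
\end{enumerate}
Then $X$ is hyperbolic.
\end{prop}

\section{Rectangles and relative hyperbolicity}\label{sec:rectangles}

In this section, we prove Theorem~\ref{thm:criterion}. A constant is \emph{uniform} if it depends only on $(G,\s)$ and the subgroups $H_i$. We begin by observing that the group action makes the conditions of Definition~\ref{defn:isolate} uniform.

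\begin{lem}\label{lem:uniform}
Suppose that $\{H_1,\dots,H_k\}$ isolates products. There are functions $\kappa,B$ and a constant $C$ such that
\begin{enumerate}
\item every $P\in\mc P$ is $\kappa$--hierarchically quasiconvex;
\item $\diam\bigl(\mc N_r(P)\cap\mc N_r(Q)\bigr)\le B(r)$ for all distinct $P,Q\in\mc P$;
\item if $U\perp V$ are unbounded, then $\PP_U\cup\PP_V\subseteq\mc N_C(P)$ for a single $P\in\mc P$.
\end{enumerate}
\end{lem}

\begin{proof}
The first item follows from (H2). For the second, translate so that the intersection contains $1$, and note that only finitely many cosets meet $\mc N_r(1)$. For the third, there are finitely many orbits of unbounded domains, so one radius $C$ works in (I3) for all $U$. The cosets obtained for $U$ and for $V$ agree by (I2), because $\PP_U\cap\PP_V$ is infinite by (H5).
\end{proof}

\begin{defn}
A quadruple $(a,b;a',b')$ of elements of $G$ is an \emph{$r$--rectangle} if, for every $W\in\s$,
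\[
\max\{d_W(a,b),\,d_W(a',b')\}\le r\qquad\text{or}\qquad\max\{d_W(a,a'),\,d_W(b,b')\}\le r.
\]
\end{defn}

Whichever alternative holds in $W$, opposite sides have almost the same length there:
\begin{equation}\label{eq:opposite}
|d_W(a,b)-d_W(a',b')|\le2r\qquad\text{and}\qquad|d_W(a,a')-d_W(b,b')|\le2r.
\end{equation}

The following is the key lemma.

\begin{lem}[Large rectangles are peripheral]\label{lem:rectangle}
Suppose that $\{H_1,\dots,H_k\}$ isolates products. For each $r\geq 0$ there is $R\geq 0$ such that every $r$--rectangle $(a,b;a',b')$ satisfies one of the following:
\begin{enumerate}
\item $d_G(a,b)\le R$ and $d_G(a',b')\le R$;
\item $d_G(a,a')\le R$ and $d_G(b,b')\le R$;
\item all four points lie in $\mc N_R(P)$ for some $P\in\mc P$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $R\ge\theta(2E+4r)$, and suppose that the first two conclusions fail. By (H3) and \eqref{eq:opposite}, there are domains $U$ and $V$ with
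\[
d_U(a,b)>2E+2r\qquad\text{and}\qquad d_V(a,a')>2E+2r.
\]
Both are unbounded by (H1), and \eqref{eq:opposite} gives $d_U(a',b')>E$ and $d_V(b,b')>E$.

We claim that $U\perp V$. The definition of a rectangle forces $d_U(a,a')\le r$ and $d_U(b,b')\le r$. In particular, $U\ne V$. If $\rho^V_U$ were defined, then (H4), applied to the pairs $a,a'$ and $b,b'$, would put it within $E+r$ of both $\pi_U(a)$ and $\pi_U(b)$. This contradicts the choice of $U$. By symmetry, $\rho^U_V$ is not defined either, and the claim follows.

Lemma~\ref{lem:uniform} now gives $P\in\mc P$ with $\PP_U\cup\PP_V\subseteq\mc N_C(P)$. Let $W$ be any domain, and suppose first that $d_W(a,b),d_W(a',b')\le r$. If $\rho^U_W$ is defined, then (H4) puts the $W$--coordinates of all four points within $E+r$ of $\rho^U_W$, and hence within $2E+r$ of $\pi_W(\PP_U)$. If $\rho^U_W$ is not defined, the latter bound holds by \eqref{eq:dense}. If instead $d_W(a,a'),d_W(b,b')\le r$, the same argument applies with $V$ in place of $U$.

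So for every $W$, the four $W$--coordinates are within $2E+r+EC$ of $\pi_W(P)$. The third conclusion holds as soon as $R\ge\kappa(2E+r+EC)$.
\end{proof}

Our first application is to gates.

\begin{lem}\label{lem:gates}
If $\{H_1,\dots,H_k\}$ isolates products, then $\diam\gate_P(Q)$ is uniformly bounded over all distinct $P,Q\in\mc P$.
\end{lem}

\begin{proof}
Let $a,b\in\gate_P(Q)$, and put $a'=\gate_Q(a)$ and $b'=\gate_Q(b)$. Lemma~\ref{lem:hyp}\eqref{hyp:proj}, applied to $\pi_W(P)$ and $\pi_W(Q)$ in each $\mc CW$, shows that $(a,b;a',b')$ is an $r$--rectangle for a uniform $r$.

Apply Lemma~\ref{lem:rectangle}. In its first case, $d_G(a,b)\le R$. In the other two cases, all four points lie in $\mc N_R(P')$ for some $P'\in\mc P$; in the second case one can take $P'=P$. If $P'\ne P$, then $d_G(a,b)\le B(R)$. If $P'=P$, then $P'\neq Q$, so $d_G(a',b')\le B(R)$. By \eqref{eq:opposite} and (H3), this gives $d_G(a,b)\le\theta(EB(R)+2r)$.
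\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$, then items \eqref{RH:morse}, \eqref{RH:int}, and \eqref{RH:prod} of Theorem~\ref{thm:RH} give (I1), (I2), and (I3) respectively, the last by way of (H7). Conversely, suppose that the collection isolates products.

\medskip
\noindent\textbf{Step 1:} $\widehat\Gamma$ is fine.

Choose a constant $L\geq 1$ that works for all the gate maps $\gate_P$ and bounds the diameters in Lemma~\ref{lem:gates}. Consider an embedded cycle of length $n$ in $\widehat\Gamma$. Suppose that it passes through a cone vertex $v_P$, with neighbors $x,y\in P$. The rest of the cycle joins $x$ to $y$ in at most $n$ steps, each of which crosses an edge of $\Gamma$ or passes through some $v_Q$ with $Q\ne P$. Each step moves the image under $\gate_P$ by at most $L$. Hence $d_G(x,y)\le(n+2)L$.

It follows that the elements of $G$ on the cycle form a set of $d_G$--diameter at most $n(n+2)L$. Every edge has an endpoint in $G$, balls in $G$ are finite, and each element of $G$ is adjacent to only $k$ cone vertices. So a given edge lies in finitely many such cycles.

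\medskip
\noindent\textbf{Step 2:} $\widehat\Gamma$ is hyperbolic.

Let $X$ be the graph obtained from $\Gamma$ by joining any two elements that lie in a common $P\in\mc P$. It is quasi-isometric to $\widehat\Gamma$, so it suffices to apply Proposition~\ref{prop:guess} to $X$. For $x,y\in G$, put
\[
I(x,y)=\{\mu(x,y,t):t\in G\}.
\]
By (H3) and (H8), there is a uniform $K$ such that the map $t\mapsto\mu(x,y,t)$ is $K$--Lipschitz for $d_G$ and moves $x$ and $y$ by at most $K$. Let $\mc L(x,y)$ be the subgraph of $X$ spanned by the elements at $d_G$--distance at most $K$ from $I(x,y)$. It contains $x$ and $y$, and it is connected because $\Gamma$ is.

Suppose that $d_X(x,y)\le1$, and let $w\in I(x,y)$. If $d_G(x,y)\le1$, then $d_W(w,x)\le2E$ for all $W$, so $d_G(w,x)\le\theta(2E)$. If $x,y\in P$, then each $\pi_W(w)$ is within $E+\kappa(0)$ of $\pi_W(P)$, so $w$ is uniformly close to $P$. In both cases, $\mc L(x,y)$ has uniformly bounded diameter in $X$.

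Now let $x,y,z$ be arbitrary, let $w\in I(x,y)$, and put
\[
u=\mu(x,z,w)\in I(x,z),\qquad v=\mu(z,y,w)\in I(z,y),\qquad m=\mu(x,y,z).
\]
Lemma~\ref{lem:hyp}\eqref{hyp:center}, applied in each $\mc CW$, shows that $(w,u;v,m)$ is an $r$--rectangle for a uniform $r$. By Lemma~\ref{lem:rectangle}, either $d_G(w,u)\le R$, or $d_G(w,v)\le R$, or $w$ and $u$ are within $R$ of a common coset. In every case, $w$ is within $2R+1$ of $I(x,z)\cup I(z,y)$ in $X$. This verifies the second hypothesis of Proposition~\ref{prop:guess} and completes the proof.
\end{proof}

\section{The boundary of a relatively hyperbolic $G$--HHS}\label{sec:boundary}

In this section, we deduce Theorem~\ref{thm:main} from the following translation of Definition~\ref{defn:isolate}.

\begin{prop}\label{prop:boundary}
A collection $\{H_1,\dots,H_k\}$ of hierarchically quasiconvex subgroups isolates products if and only if
\begin{itemize}
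\item[(a)] the limit sets $\Lambda(P)$, for $P\in\mc P$, are pairwise disjoint; and
\item[(b)] every positive-dimensional simplex of $\partial_\Delta(G,\s)$ is contained in some $\Lambda(P)$.
\end{itemize}
\end{prop}

The proof uses two lemmas. The first computes limit sets one domain at a time; compare the description of limit sets of hierarchically quasiconvex subspaces in \cite{DHS}.

\begin{lem}\label{lem:limit}
Let $Y\subseteq G$ be hierarchically quasiconvex. A boundary point $p$ lies in $\Lambda(Y)$ if and only if $p_U$ is a limit point of $\pi_U(Y)$ for each $U\in\supp(p)$. In particular, $\Lambda(Y)$ is a subcomplex of $\partial_\Delta(G,\s)$, and $\Lambda(gY)=g\Lambda(Y)$ for all $g\in G$.
\end{lem}

\begin{proof}
One direction is (B1). For the other, write $p=\sum_{i=1}^m a_ip_i$, where $p_i\in\partial\mc CU_i$ is a limit point of $\pi_{U_i}(Y)$. A ray $\gamma_i$ to $p_i$ lies in a finite neighborhood of $\pi_{U_i}(Y)$, so we can choose $y^i_n\in Y$ with $\pi_{U_i}(y^i_n)$ at bounded distance from $\gamma_i(a_in)$. Fix $y\in Y$, and set
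\[
z^0_n=y,\qquad z^i_n=\phi_{U_i}(y^i_n,z^{i-1}_n)\quad\text{for }1\le i\le m.
\]
The $W$--coordinate of $z^i_n$ is within $E$ of one of $\pi_W(y^i_n)$, $\pi_W(z^{i-1}_n)$, and $\rho^{U_i}_W$. By \eqref{eq:rho} and induction on $i$, its distance to $\pi_W(Y)$ is bounded independently of $n$ and $W$. Hence $z^m_n$ is at bounded distance from some $x_n\in Y$.

As the $U_i$ are pairwise orthogonal, $d_{U_i}(z^m_n,y^i_n)\le mE$ for each $i$. Likewise, $d_T(z^m_n,y)\le mE$ whenever $T$ is orthogonal to all the $U_i$. So $(x_n)$ satisfies the hypotheses of (B2), and $x_n\to p$.
\end{proof}

An unbounded hyperbolic space can have empty boundary, and a quasiconvex subset can accumulate on the whole boundary without being coarsely dense. To recover product regions from the boundary, we therefore pass to domains with large stabilizers. Call an unbounded domain \emph{minimal} if no other unbounded domain is nested in it. Every unbounded domain has a minimal one nested in it. The second lemma is an instance of the familiar principle that the members of a locally finite invariant family have cocompact stabilizers; compare \cite[Lemma 2.3]{HS}.

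\begin{lem}\label{lem:minimal}
If $V$ is a minimal unbounded domain, then $\PP_V$ lies in a finite neighborhood of $\stab_G(V)$, and $\partial\mc CV\ne\emptyset$.
\end{lem}

\begin{proof}
Let $x\in\PP_V$. Since $\pi_V$ is $E$--Lipschitz with unbounded image, following a path in $\Gamma$ from $x$ yields a point $y$ with $5E\le d_V(x,y)\le6E$. Put $x'=\phi_V(y,x)$, so that $4E\le d_V(x,x')\le7E$. For every $W\ne V$ we have $d_W(x,x')\le2E$. This holds by minimality if $W\nest V$, by (H7) if $W\perp V$, and because $x,x'\in\PP_V$ otherwise. By (H3) and (H2),
\[
d_G(1,x^{-1}x')\le\theta(7E)\qquad\text{and}\qquad d_{x^{-1}V}(1,x^{-1}x')>E.
\]
Balls in $G$ are finite, so (H6) shows that $x^{-1}V$ takes only finitely many values $x_1^{-1}V,\dots,x_s^{-1}V$ as $x$ ranges over $\PP_V$. Thus $\PP_V\subseteq\bigcup_j\stab_G(V)x_j$, which proves the first assertion.

By \eqref{eq:dense} and (H2), it follows that $\stab_G(V)$ acts on $\mc CV$ with unbounded orbits. In Gromov's classification of isometric actions on geodesic hyperbolic spaces, an action with unbounded orbits has non-empty limit set; see \cite[Section 3]{CCMT}. So $\partial\mc CV\ne\emptyset$.
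\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boundary}]
We use Lemma~\ref{lem:limit} throughout. Suppose first that the collection isolates products.

If $\Lambda(P)$ and $\Lambda(Q)$ meet, then they share a vertex $\xi\in\partial\mc CU$. A ray to $\xi$ lies in a finite neighborhood of both $\pi_U(P)$ and $\pi_U(Q)$, so the closest point projection of $\pi_U(Q)$ to $\pi_U(P)$ is unbounded. Hence $\gate_P(Q)$ is unbounded, and $P=Q$ by Lemma~\ref{lem:gates}. This proves (a).

Next, consider a simplex with vertices in $\partial\mc CU_0,\dots,\partial\mc CU_m$, where $m\ge1$. By (I3), $\PP_{U_0}$ lies in a finite neighborhood of some $P\in\mc P$. By \eqref{eq:dense}, each $\pi_{U_i}(P)$ is coarsely dense in $\mc CU_i$, so the simplex lies in $\Lambda(P)$. This proves (b).

Conversely, assume (a) and (b). If $\mc N_r(P)\cap\mc N_r(Q)$ is infinite, then by (B3) and (B1) it contains a sequence whose projection to some $\mc CU$ converges to a point $\xi\in\partial\mc CU$. This point is a limit point of both $\pi_U(P)$ and $\pi_U(Q)$. So $\xi\in\Lambda(P)\cap\Lambda(Q)$, and $P=Q$. This proves (I2).

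For (I3), let $U\perp V$ be unbounded, and choose minimal unbounded domains $U'\nest U$ and $V'\nest V$. They are orthogonal, and their boundaries are non-empty by Lemma~\ref{lem:minimal}. The join of $\partial\mc CU'$ and $\partial\mc CV'$ is therefore a connected graph with at least one edge. By (a) and (b), it lies in a single $\Lambda(P)$.

If $g\in G$ fixes $U'$ or $V'$, then $\Lambda(gP)=g\Lambda(P)$ meets $\Lambda(P)$. Hence $gP=P$, and $d_G(g,P)=d_G(1,P)$. Lemma~\ref{lem:minimal} now shows that $\PP_{U'}\cup\PP_{V'}$ lies in a finite neighborhood of $P$. By \eqref{eq:dense}, there is $D$ such that $\pi_W(P)$ is $D$--dense in $\mc CW$ whenever $W\perp U'$ or $W\perp V'$. This covers every $W\perp U$ and every $W\nest U$. In particular, $\pi_U(P)$ is unbounded. For all remaining $W$, the point $\rho^U_W$ is defined, and it is uniformly close to $\pi_W(P)$ by \eqref{eq:rho}. Thus $\pi_W(\PP_U)$ lies in a neighborhood of $\pi_W(P)$ whose radius is independent of $W$. Since $P$ is hierarchically quasiconvex, $\PP_U$ lies in a finite neighborhood of $P$.
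\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:criterion} and Proposition~\ref{prop:boundary}, $G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$ if and only if the $H_i$ are hierarchically quasiconvex and satisfy (a) and (b).

For hierarchically quasiconvex $H_i$, Lemma~\ref{lem:limit} says that $g\Lambda_i=\Lambda(gH_i)$ is a subcomplex. So \eqref{main:sub} is automatic, and \eqref{main:disj} is the same as (a). A subcomplex contains a simplex as soon as it contains its barycenter. Hence (b) holds exactly when every point outside $\bigcup_{g,i}g\Lambda_i$ is an isolated vertex.

It remains to find such a point when $G$ is hyperbolic relative to $\{H_1,\dots,H_k\}$. Let $H_0$ be given by Theorem~\ref{thm:RH}\eqref{RH:osin}. Its limit set is non-empty by (B3). By (a), applied to the peripheral collection $\{H_0,H_1,\dots,H_k\}$, this limit set misses $g\Lambda_i$ for all $g\in G$ and $1\le i\le k$.
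\end{proof}

\begin{thebibliography}{CCMT15}

\bibitem[ABD21]{ABD}
C.~Abbott, J.~Behrstock, and M.~G. Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, with an appendix by D.~Berlyne and J.~Russell, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021).

\bibitem[ABR22]{ABRmax}
C.~Abbott, J.~Behrstock, and J.~Russell, \emph{Structure invariant properties of the hierarchically hyperbolic boundary}, arXiv:2208.07930.

\bibitem[ABR23]{ABR}
C.~Abbott, J.~Behrstock, and J.~Russell, \emph{Relative hyperbolicity, thickness, and the hierarchically hyperbolic boundary}, arXiv:2305.16906.

\bibitem[BH16]{BH}
J.~Behrstock and M.~F. Hagen, \emph{Cubulated groups: thickness, relative hyperbolicity, and simplicial boundaries}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem[BHS19]{BHS}
J.~Behrstock, M.~F. Hagen, and A.~Sisto, \emph{Hierarchically hyperbolic spaces II: Combination theorems and the distance formula}, Pacific J. Math. \textbf{299} (2019).

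\bibitem[BHS21]{BHSflats}
J.~Behrstock, M.~F. Hagen, and A.~Sisto, \emph{Quasiflats in hierarchically hyperbolic spaces}, Duke Math. J. \textbf{170} (2021).

\bibitem[Bow12]{Bow}
B.~H. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[Bow14]{BowGuess}
B.~H. Bowditch, \emph{Uniform hyperbolicity of the curve graphs}, Pacific J. Math. \textbf{269} (2014).

\bibitem[CCMT15]{CCMT}
P.-E. Caprace, Y.~Cornulier, N.~Monod, and R.~Tessera, \emph{Amenable hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015).

\bibitem[DHS17]{DHS}
M.~G. Durham, M.~F. Hagen, and A.~Sisto, \emph{Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. \textbf{21} (2017).

\bibitem[DS05]{DS}
C.~Dru\c{t}u and M.~Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D.~Osin and M.~Sapir, Topology \textbf{44} (2005).

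\bibitem[Gen21]{Gen}
A.~Genevois, \emph{Coning-off CAT(0) cube complexes}, Ann. Inst. Fourier \textbf{71} (2021); arXiv:1603.06513.

\bibitem[HHP23]{HHP}
T.~Haettel, N.~Hoda, and H.~Petyt, \emph{Coarse injectivity, hierarchical hyperbolicity and semihyperbolicity}, Geom. Topol. \textbf{27} (2023).

\bibitem[HK05]{HK}
G.~C. Hruska and B.~Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. \textbf{9} (2005).

\bibitem[Hru10]{Hru}
G.~C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010).

\bibitem[HS20]{HS}
M.~F. Hagen and T.~Susse, \emph{On hierarchical hyperbolicity of cubical groups}, Israel J. Math. \textbf{236} (2020).

\bibitem[KB02]{KB}
I.~Kapovich and N.~Benakli, \emph{Boundaries of hyperbolic groups}, in Combinatorial and geometric group theory, Contemp. Math. \textbf{296}, Amer. Math. Soc., 2002.

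\bibitem[MS13]{MS}
H.~Masur and S.~Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[Osi06]{Osin}
D.~V. Osin, \emph{Elementary subgroups of relatively hyperbolic groups and bounded generation}, Internat. J. Algebra Comput. \textbf{16} (2006).

\bibitem[RST23]{RST}
J.~Russell, D.~Spriano, and H.~C. Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. \textbf{23} (2023).

\bibitem[Rus22]{Rus}
J.~Russell, \emph{From hierarchical to relative hyperbolicity}, Int. Math. Res. Not. IMRN (2022); arXiv:1905.12489.

\bibitem[Sis13]{Sis}
A.~Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. \textbf{59} (2013).

\bibitem[Spr17]{Spr}
D.~Spriano, \emph{Hyperbolic HHS I: Factor systems and quasi-convex subgroups}, arXiv:1711.10931.

\end{thebibliography}

\end{document}
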